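\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Rational points near Cantor sets with arbitrary digits}
\author{Claude}
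\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the dimension formula conjectured by Bugeaud and Durand, on any prescribed bounded range of exponents, for every missing digits set whose Hausdorff dimension is close enough to one. Nothing is assumed about the arrangement of the digits, and an arbitrary inhomogeneous shift is allowed. The main step is an asymptotic count of the rationals near such a set, valid for each denominator outside a very sparse set. It is obtained from Gowers norms and sums of dilates, which replace the Fourier $l^1$-dimension used in earlier work. We also show, for every missing digits set, that the $\nu$-well approximable points have dimension at most $(1+o(1))/(\nu+1)$ as $\nu\to\infty$.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
\subsection{Mahler's question and a conjecture of Bugeaud and Durand}
Mahler \cite{Mahler} asked how well the irrational points of the Cantor set can be approximated by rationals. We study the Hausdorff dimension version of his question.

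\begin{defn*}
For $\psi:\mathbb N\to(0,1]$ and $\gamma\in\R$, put
\[
W(\psi,\gamma)=\{x\in\R:\|qx-\gamma\|\le\psi(q)\text{ for infinitely many }q\in\mathbb N\},
\]
where $\|\cdot\|$ is the distance to $\Z$. If $\psi(q)=q^{-\nu}$, we denote this set by $W_\nu(\gamma)$, and we put $W_\nu=W_\nu(0)$.
\end{defn*}

\begin{defn*}
Let $p\ge3$ be an integer and let $D\subsetneq\{0,\dots,p-1\}$ with $\#D\ge2$. The associated \emph{missing digits measure} $\mu$ is the law of $\sum_{i\ge1}a_ip^{-i}$, where the $a_i$ are independent and uniform on $D$. Its support $K$ is a \emph{missing digits set}. We have $\Haus\mu=\Haus K=\log\#D/\log p$.
\end{defn*}

The expected answer was formulated in \cite{BD} for the middle-third Cantor set, and in \cite{Yu,CVY} in general.

\begin{conj*}[Bugeaud and Durand]
For every missing digits set $K$ and every $\nu>1$,
\[
\Haus K\cap W_\nu=\max\left\{\frac{2}{\nu+1}+\Haus K-1,\ \frac{\Haus K}{\nu+1}\right\}.
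\]
\end{conj*}

Several of the known results involve the Fourier $l^1$-dimension
\[
\dim_{l^1}\mu=\sup\Big\{t:\sum_{|\xi|\le R}|\hat\mu(\xi)|\ll R^{1-t}\Big\}.
\]

\begin{thm*}[Known results] Let $K$ and $\mu$ be as above.
\begin{itemize}
\item[(1)] Levesley, Salp, Velani \cite{LSV} and Pollington, Velani \cite{PV}: the dimension of $K\cap W_\nu$ lies between $\Haus K/(\nu+1)$ and $2\Haus K/(\nu+1)$.
\item[(2)] Yu \cite{Yu}: if $\Haus\mu\dim_{l^1}\mu>1/2$, the conjecture holds for $\nu$ close to $1$. Chow, Varj\'u, Yu \cite{CVY}: this condition holds if $p\ge7$ and one digit is missing.
\item[(3)] Chen \cite{Chen} (upper bound) and He, Liao \cite{HL2} (lower bound): for every $K$, the conjecture holds for $\nu$ sufficiently close to $1$.
\item[(4)] Yu \cite{Yu} and He, Liao \cite{HL1}: if $\dim_{l^1}\mu>1/2$ and $\nu$ is close to $1$, then for every $\gamma$ the dimension of $K\cap W_\nu(\gamma)$ satisfies the conjectured upper bound and a weaker lower bound.
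\end{itemize}
\end{thm*}

The results in (3) rest on the effective equidistribution theorem with which B\'enard, He and Zhang \cite{BHZ}, following Khalil and L\"uthi \cite{KL}, established Khinchine's theorem for self-similar measures. The method behind (2) reaches large exponents when $\dim_{l^1}\mu$ is close to one. This is a strong condition on the additive structure of $D$, and it does not follow from $\Haus\mu$ being close to one; see Section \ref{l1}. Our main purpose is to remove it.

\subsection{The main results}

\begin{thmx}[Main]\label{Main}
For every $V>1$ there is $\epsilon>0$ with the following property. If $K$ is any missing digits set with $\Haus K>1-\epsilon$, then
\[
\Haus K\cap W_\nu(\gamma)=\frac{2}{\nu+1}+\Haus K-1
\]
for all $\nu\in(1,V]$ and all $\gamma\in\R$. In particular, the conjecture of Bugeaud and Durand holds for $K$ in the range $1<\nu\le V$.
\end{thmx}

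\begin{rem*}
The number $\epsilon$ depends only on $V$, so the sole hypothesis is $\#D>p^{1-\epsilon}$. For these sets, the theorem also supplies the inhomogeneous dimension formula asked for in \cite[Section 1.2]{Yu}. The proof shows that the formula is unchanged if $q$ is restricted to the primes.
\end{rem*}

The convergence theorems in \cite{Yu,BHZ} require $\psi$ to be monotonic. For sets of large dimension, monotonicity can be replaced by a small amount of decay.

\begin{thmx}\label{Conv}
For every $\tau>0$ there is $\epsilon>0$ with the following property. Let $\mu$ be a missing digits measure with $\Haus\mu>1-\epsilon$. If $\psi(q)\le q^{-\tau}$ for all $q$ and $\sum_q\psi(q)<\infty$, then $\mu(W(\psi,\gamma))=0$ for all $\gamma\in\R$.
\end{thmx}

Our last result concerns large exponents and needs no assumption on the dimension.

\begin{thmx}\label{Large}
For every missing digits set $K$ there is $C>0$ such that, for all $\nu>1$ and $\gamma\in\R$,
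\[
\Haus K\cap W_\nu(\gamma)\le\frac1{\nu+1}\left(1+\frac{C}{\log(\nu+1)}\right).
\]
\end{thmx}

\begin{rem*}
For the middle-third Cantor set, $(\nu+1)\Haus K\cap W_\nu$ is conjectured to equal $0.63\ldots$ for large $\nu$. The upper bound in (1) above is $1.26\ldots$, and Theorem \ref{Large} gives $1+o(1)$.
\end{rem*}

\subsection{Lattice counting with a single denominator}
As in \cite{Yu}, we write
\[
A(\delta,q,\gamma)=\{x\in\R:\|qx-\gamma\|\le\delta\}.
\]
A \emph{branch} of $\mu$ with \emph{ratio} $p^{-j}$, $j\ge0$, is the law of $\sum_ia_ip^{-i}$ conditioned on the values of $a_1,\dots,a_j$. Theorems \ref{Main} and \ref{Conv} come from the following estimate.

\begin{thm}\label{Counting}
For every $V\ge1$ there is $c\in(0,1)$ with the following property. Let $\mu$ be a missing digits measure with $\Haus\mu>1-c$. Then there is a set $\cE\subset\mathbb N$ with $\#(\cE\cap[1,Q])\ll Q^{1/V}$ such that
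\[
\mu'(A(\delta,q,\gamma))=2\delta\,(1+O(q^{-c}))
\]
uniformly for $q\notin\cE$, $\gamma\in\R$, $q^{-V}\le\delta\le1/2$ and all branches $\mu'$ of ratio at least $q^{-c}$.
\end{thm}

In the terminology of \cite{Yu}, this gives the super counting property away from a sparse set of denominators. Some exceptions are unavoidable, as the powers of $p$ show. We deduce Theorem \ref{Counting} from a statement about the digits of fractions in a large base.

\begin{thm}\label{Digits}
For every $k\ge2$ there is $c_k\in(0,1)$ such that the following holds for all sufficiently large integers $B$. Let $D_0,\dots,D_{k-1}\subset\{0,\dots,B-1\}$ be arbitrary, and let $F$ be the indicator function of
\[
\{x\in\R:\lfloor B^{i+1}x\rfloor\bmod B\in D_i\text{ for }0\le i<k\}.
\]
Then all but at most $B^4$ positive integers $q$ satisfy
\begin{equation}\label{eq:digits}
\sup_{t\in\R}\left|\frac1q\sum_{a=0}^{q-1}F\Big(t+\frac aq\Big)-\int_0^1F\right|\le B^{-c_k}.
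\end{equation}
\end{thm}

The case of interest is when $q$ is a small power of $B^k$, so that $F$ examines many more digits than are needed to determine $a/q$.

\subsection{Further comments}
\subsubsection{Comparison with the $l^1$ method}\label{l1}
The Fourier argument in \cite{Yu} counts rationals for $\nu<\dim_{l^1}\mu/(1-\dim_{l^1}\mu)$. Let $p$ be a large prime and let $D$ be the set of non-zero quadratic residues. Then $\Haus\mu\to1$ as $p\to\infty$, so Theorem \ref{Main} applies with $V\to\infty$. However, $\dim_{l^1}\mu\le1/2+o(1)$.

To see this, let $g(x)=|\E_{a\in D}e^{2\pi iax}|$, and let $g_0$ be the same function for the full digit set. Completion of character sums gives $g\le g_0+O(p^{-1/2}\log p)$. Summing over the points $x+j/p$, $0\le j<p$, we have $\sum g^2>2$ and $\sum g_0^2=1$. By Cauchy--Schwarz, $\sum g\gg\sqrt p/\log p$ for every $x$. The claim now follows from the upper bound in \cite[Theorem 4.2]{CVY} with $L=1$.

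\subsubsection{The method and its sources}
The average in \eqref{eq:digits} is controlled by the Gowers $U^k$ norm, by a generalized von Neumann inequality \cite{Gowers}. We reduce $U^k$ to $U^2$ one degree at a time, replacing functions by dual functions. This follows the degree lowering strategy of Peluse \cite{Peluse} and Peluse and Prendiville \cite{PP}; see also \cite{Manners}.

The obstacle at each step is an approximately additive map from $\Z/q\Z$ to the non-zero multiples of $q$. Since $\Z$ has no torsion, such a map is either often constant, or often fails to commute with a small dilation. In both cases it yields a non-zero multiple of $q$ which depends on fewer variables. Eventually we obtain one integer with too many divisors. This argument, in Section \ref{Dilates}, is the main new ingredient. It uses Gowers' additive quadruples and sumset estimates of the kind used by Bukh \cite{Bukh}.

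Gowers norms were applied to digits along sparse progressions by Spiegelhofer \cite{Sp}, for the Thue--Morse sequence. They have also been used for product tests on linear codes over prime fields \cite{Nguyen,SW,Shamir}, a problem similar in form to Theorem \ref{Digits}. We do not use those results. The passage from local counting with prime denominators to Hausdorff dimension follows \cite{Yu,HL1}, with an additional separation lemma for the shift.

\subsubsection{What remains open}
We do not prove the full conjecture. For $\gamma=0$ it predicts that Theorem \ref{Main} holds with $\epsilon=1/V$. Our proof is by contradiction and we do not extract a value of $\epsilon$. In particular, we obtain no new case of equality for the middle-third Cantor set. In the range where the second term of the conjecture dominates, Theorem \ref{Large} still exceeds the predicted value by a factor tending to $1/\Haus K$.

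\section{Structure of the paper}
Section \ref{Prelim} collects standard facts. Sections \ref{Setup}--\ref{Lowering} prove Theorem \ref{Digits} and involve no fractal geometry. Theorem \ref{Counting} is deduced in Section \ref{LC}, and Theorems \ref{Main} and \ref{Conv} in Section \ref{Metric}. Section \ref{LargeSec} proves Theorem \ref{Large} and is independent of Sections \ref{Setup}--\ref{Metric}.

\section{Preliminaries}\label{Prelim}
\subsection{Notation}
We write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$ and $C_q=q^{-1}\Z/\Z\subset\T$. The symbol $\E$ denotes an average over a finite set. The symbols $O,o,\ll,\asymp$ have their usual meaning. We often use the divisor bound: a non-zero integer $\xi$ has $O_\eta(|\xi|^\eta)$ divisors for every $\eta>0$.

\subsection{Regularity and Hausdorff dimension}
Let $\mu$ be a missing digits measure with support $K$ and dimension $s$. A branch $\mu'$ of ratio $\rho$ satisfies
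\begin{equation}\label{eq:AD}
\mu'([x-r,x+r])\asymp(r/\rho)^s\qquad(x\in\operatorname{supp}\mu',\ 0<r\le\rho),
\end{equation}
and the upper bound holds for all $x$ and $r$. The constants depend only on $\mu$. Hence, if $r_0\le1$ and $S$ is an $r_0$-separated set of points within $r_0$ of $K$, then
\begin{equation}\label{eq:sep}
\#(S\cap I)\ll(|I|/r_0)^s\quad\text{for every interval $I$ with }|I|\ge r_0.
\end{equation}

The Hausdorff--Cantelli lemma says that $\sum_i|I_i|^t<\infty$ implies $\Haus\limsup I_i\le t$. The mass distribution principle says that a set has dimension at least $t$ if it carries a probability measure $m$ with $m(I)\ll|I|^t$ for all intervals $I$. See \cite{Fa}.

\subsection{Trigonometric polynomials}
A trigonometric polynomial $f$ of degree $M$ satisfies Bernstein's inequality $\|f'\|_\infty\le2\pi M\|f\|_\infty$. The Fej\'er kernel
\[
\Phi_M(u)=\sum_{|\xi|<M}(1-|\xi|/M)e(\xi u)
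\]
satisfies $0\le\Phi_M(u)\ll M^{-1}\|u\|^{-2}$, and $\Phi_M(u)\gg M$ for $\|u\|\le1/(2M)$. The Fourier coefficients of $2\Phi_{2M}-\Phi_M$ equal $1$ on $[-M,M]$.

For $|g|\le1$ we put $\Spec_\eta(g)=\{\xi\in\Z:|\hat g(\xi)|\ge\eta\}$. This set has at most $\eta^{-2}$ elements.

\subsection{Gowers norms}
For a continuous function $g$ on a torus, let $\Delta_vg(u)=g(u)\overline{g(u+v)}$. These operations commute. For a tuple $v=(v_1,\dots,v_r)$ we write $\Delta_v=\Delta_{v_1}\cdots\Delta_{v_r}$. The Gowers norms are defined by
\begin{equation}\label{eq:gowers}
\|g\|_{U^1}=\Big|\int g\Big|,\qquad\|g\|_{U^{d+1}}^{2^{d+1}}=\int\|\Delta_vg\|_{U^d}^{2^d}\,dv.
\end{equation}
They are invariant under translation and conjugation, and $\|g\|_{U^2}^4=\sum|\hat g(\xi)|^4$. With $\mathcal C$ denoting complex conjugation, the dual function of order $d$ is
\[
\cD_dg(u)=\int\prod_{\omega\in\{0,1\}^d\setminus\{0\}}\mathcal C^{|\omega|}g(u+\omega\cdot v)\,dv_1\cdots dv_d.
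\]
Thus $\int g\,\cD_dg=\|g\|_{U^d}^{2^d}$. The Gowers--Cauchy--Schwarz inequality states that
\[
\Big|\iint\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}g_\omega(u+\omega\cdot v)\,du\,dv\Big|\le\prod_\omega\|g_\omega\|_{U^d}.
\]
See \cite[Chapter 11]{TV}; the proofs given there for finite groups apply to tori.

\subsection{Sumsets}
Let $X,Y$ be finite non-empty subsets of an abelian group. We write $\ell\cdot X=\{\ell x:x\in X\}$ for a dilate and $aX$ for an $a$-fold sumset. An \emph{additive quadruple} in $X$ is a solution of $x_1-x_2=x_3-x_4$. We need three facts from \cite[Chapters 2 and 6]{TV}.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers) If $R\ge2$ and $X$ has at least $(\#X)^3/R$ additive quadruples, then some $X'\subset X$ satisfies $\#X'\ge R^{-O(1)}\#X$ and $\#(X'+X')\le R^{O(1)}\#X'$.
\item (Pl\"unnecke--Ruzsa) If $\#(X+X)\le R\#X$, then $\#(aX-bX)\le R^{a+b}\#X$.
\item (Ruzsa covering) The set $X$ is covered by at most $\#(X+Y)/\#Y$ translates of $Y-Y$.
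\end{itemize}

\section{Digits of fractions: control by a Gowers norm}\label{Setup}
\subsection{Basic set up}
Fix $k\ge2$ and suppose that Theorem \ref{Digits} fails for this $k$. Then for every $n\ge2$ there are an integer $B\ge n$, a function $F$ as in the theorem, and $B^4$ integers $q$ for which the left side of \eqref{eq:digits} exceeds $B^{-1/n}$.

Until the end of Section \ref{Lowering}, all objects may depend on $n$, except for the orders of norms and derivatives and the number of functions involved. Statements are meant for sufficiently large $n$. We write
\[
X\lesssim Y\quad\text{or}\quad Y\gtrsim X\qquad\text{if }X\le B^{o(1)}Y\text{ as }n\to\infty.
\]
A quantity is \emph{negligible} if it is $O(B^{-c})$ for some fixed $c>0$. Equivalently, its modulus is not $\gtrsim1$ along any subsequence.

Every statement below applies equally to each subsequence, so we may pass to subsequences in the proofs. An implication of the form ``$X\gtrsim1$ implies $Y\gtrsim1$'' automatically holds uniformly over families, since we may apply it to a nearly worst member for each $n$.

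Call $q$ \emph{regular} if it divides no non-zero integer of the form
\[
\xi B^i+\xi'B^j,\qquad0\le i,j<k,\quad|\xi|,|\xi'|\le B^{3/2}.
\]
By the divisor bound, only $\lesssim B^3$ integers are not regular. Let $\cQ$ consist of the regular ones among our $B^4$ integers, so that $\#\cQ\ge B^4/2$. For each $q\in\cQ$, choose $t_q\in\T$ and $w_q\in\{\pm1\}$ with
\begin{equation}\label{eq:bad}
w_q\Big(\E_{x\in C_q+t_q}F(x)-\int_\T F\Big)>B^{-1/n}.
\end{equation}

\begin{lma}\label{Basic}
Let $q\in\cQ$ and $0\le i,j<k$.
\begin{itemize}
\item[(1)] The group $B^i\cdot C_q$ has order greater than $B^{3/2}$. Hence, if $f$ is a trigonometric polynomial of degree at most $B^{3/2}$, the average of $f(B^ix)$ over any coset of $C_q$ is $\int f$.
\item[(2)] If $i\ne j$ and $J,J'\subset\T$ are arcs of length at most $2/B$, then there are $O(q/B^2)$ points $y\in C_q$ with $B^iy\in J$ and $B^jy\in J'$.
\item[(3)] If $0<|\xi|\le B^{k+1}$, the proportion of elements of $\cQ$ dividing $\xi$ is $\lesssim B^{-4}$.
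\item[(4)] An integer has at most $(2R+1)^k$ representations as $\sum_{i<k}\xi_iB^i$ with integers $|\xi_i|\le RB$.
\end{itemize}
\end{lma}
\begin{proof}
If $B^i\cdot C_q$ has order $q_i$, then $q\mid q_iB^i$, so (1) follows from regularity.

For (2), suppose that $|\xi|,|\xi'|<B$ and $q\mid\xi B^i+\xi'B^j$. By regularity this integer is zero, which forces $\xi=\xi'=0$. Therefore
\[
\E_{y\in C_q}\Phi_B(B^iy-u)\Phi_B(B^jy-u')=1
\]
for all $u,u'$. Now cover $J$ and $J'$ by arcs of length $1/B$.

Part (3) is the divisor bound. For (4), the integer together with $\xi_0,\dots,\xi_{i-1}$ determines $\xi_i$ modulo $B$.
\end{proof}

\begin{defn}
A function $f:\T\to\mathbb C$ is \emph{admissible} if $|f|\le1$ and $f$ is a trigonometric polynomial of degree $\lesssim B$.
\end{defn}

If $f$ is admissible, then $\|f'\|_\infty\lesssim B$, and the functions $\bar f$, $\Delta_vf$, $\cD_df$ and all translates of $f$ are admissible. For a tuple $\mathbf f=(f_0,\dots,f_{k-1})$ we define
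\begin{align*}
\Lambda(\mathbf f)&=\E_{q\in\cQ}\,w_q\,\E_{x\in C_q+t_q}\prod_{i<k}f_i(B^ix),\\
\Lambda_0(\mathbf f)&=\E_{q\in\cQ}\,w_q\int_\T\prod_{i<k}f_i(B^ix)\,dx.
\end{align*}

\begin{lma}\label{Smooth}
There is an admissible tuple $\mathbf f$ with $|\Lambda(\mathbf f)-\Lambda_0(\mathbf f)|\gtrsim1$.
\end{lma}
\begin{proof}
We have $F(x)=\prod_i\chi_i(B^ix)$, where $\chi_i$ is the indicator function of $\bigcup_{a\in D_i}[a/B,(a+1)/B)$. Let $R$ be a positive integer and $f_i=\chi_i*\Phi_{RB}$. Then $|f_i(u)-\chi_i(u)|\ll R^{-1/2}$ unless $\|Bu\|\le R^{-1/2}$.

By Lemma \ref{Basic}(1), the group $B^{i+1}\cdot C_q$ has order greater than $B^{1/2}$. So the proportion of $x\in C_q+t_q$ with $\|B^{i+1}x\|\le R^{-1/2}$ is $O(R^{-1/2}+B^{-1/2})$. Replacing each $\chi_i$ by $f_i$ therefore changes $\Lambda$, and likewise $\Lambda_0$, by $O(R^{-1/2}+B^{-1/2})$. By \eqref{eq:bad}, it suffices to take $R=\lceil CB^{2/n}\rceil$ with a large constant $C$.
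\end{proof}

We will contradict this lemma in Section \ref{Lowering}.

\subsection{A generalized von Neumann inequality}
\begin{lma}\label{vN}
Let $j\in I\subset\{0,\dots,k-1\}$, $q\in\cQ$ and $t\in\T$, and let $f_i$, $i\in I$, be admissible. If
\[
\eta=\Big|\E_{x\in C_q+t}\prod_{i\in I}f_i(B^ix)\Big|\gtrsim1,
\]
then $\|f_j\|_{U^{\#I}}\gtrsim1$.
\end{lma}
\begin{proof}
We use induction on $\#I$. The case $\#I=1$ is Lemma \ref{Basic}(1). Otherwise pick $i\in I\setminus\{j\}$, and choose $\rho$ with $B^{-1}\lesssim\rho\le B^{-1}$ and $\rho\|f_i'\|_\infty\le\eta/2$. The set
\[
Y=\{y\in C_q:\|B^iy\|\le\rho\}
\]
has at least $\rho q$ elements. Replacing $x$ by $x+y$ and averaging over $y\in Y$, we get
\[
\Big|\E_xf_i(B^ix)\,\E_{y\in Y}\prod_{l\in I\setminus\{i\}}f_l(B^l(x+y))\Big|\ge\eta/2.
\]
By Cauchy--Schwarz,
\[
\E_{y,y'\in Y}\E_x\prod_{l\in I\setminus\{i\}}\Delta_{B^l(y'-y)}f_l(B^lx)\ge\eta^2/4.
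\]
We can thus fix $y$ so that the average over $x$ has modulus $\gtrsim1$ for $\gtrsim q/B$ elements $y'\in Y$. By induction, each of the corresponding points $u=B^j(y'-y)$ satisfies
\begin{equation}\label{eq:vn}
\|\Delta_uf_j\|_{U^{\#I-1}}\gtrsim1.
\end{equation}
By Lemma \ref{Basic}(2), these points meet $\gtrsim B$ of the arcs $[a/B,(a+1)/B)$. Since $\|f_j'\|_\infty\lesssim B$, the bound \eqref{eq:vn} persists within a distance $\gtrsim1/B$ of each of them. It therefore holds on a set of measure $\gtrsim1$, and \eqref{eq:gowers} completes the induction.
\end{proof}

\section{Frequencies of derivatives and sums of dilates}\label{Dilates}
In this section we extend Lemma \ref{Basic}(3) from fixed integers to frequencies of derivatives taken along $C_q$.

\begin{defn}
Let $r\ge0$. A \emph{list of order $r$} is a set-valued map on $\T^r$ of the form
\[
L(u)=b_1\cdot\Spec_\eta(\Delta_ug_1)+\dots+b_m\cdot\Spec_\eta(\Delta_ug_m)\subset\Z,
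\]
where $m$ is fixed, $\eta\gtrsim1$, the $g_l$ are admissible, and the $b_l$ are integers with $|b_l|\lesssim1$.
\end{defn}

Each set $L(u)$ has $\lesssim1$ elements, all of modulus $\lesssim B$. A list of order $0$ is a single set.

\begin{prop}\label{Key}
Let $L_0,\dots,L_{k-1}$ be lists of order $r$. Choose $q\in\cQ$ and then $y\in C_q^r$ uniformly at random. The probability that
\[
\sum_{i<k}B^i\cdot L_i(B^iy)
\]
contains a non-zero multiple of $q$ is negligible.
\end{prop}

\subsection{Additive quadruples}
The first lemma is an argument of Gowers \cite{Gowers}.

\begin{lma}\label{Quad}
Let $\iota:C_q\to\T^M$ be a homomorphism, and let $G:\T^M\to\mathbb C$ be continuous with $|G|\le1$. Suppose that $X\subset C_q$ has $\kappa q$ elements and that $\phi:X\to\Z^M$ satisfies $|\widehat{\Delta_{\iota x}G}(\phi(x))|\ge\eta$ for all $x\in X$. Then the graph of $\phi$ has at least $(\kappa\eta)^4q^3$ additive quadruples.
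\end{lma}
\begin{proof}
Extend $\phi$ by zero to $C_q$. For a suitable function $\theta$ with $|\theta|=1_X$,
\[
\kappa\eta\le\int G(u)\,\E_{x\in C_q}\theta(x)\overline{G(u+\iota x)}e(-\phi(x)\cdot u)\,du.
\]
Apply Cauchy--Schwarz in $u$, call the two copies of the variable $x$ and $x+h$, and replace $u$ by $u-\iota x$. This gives
\[
(\kappa\eta)^2\le\E_h\int\big|\E_x\theta'(x,h)\,e\big((\phi(x+h)-\phi(x))\cdot u\big)\big|\,du,
\]
where $|\theta'(x,h)|=1_X(x)1_X(x+h)$. By Cauchy--Schwarz and orthogonality, $(\kappa\eta)^4$ is at most the proportion of $(x,x',h)\in C_q^3$ for which $x,x+h,x',x'+h\in X$ and $\phi(x+h)-\phi(x)=\phi(x'+h)-\phi(x')$.
\end{proof}

\subsection{Approximately additive maps into $\Z$}
Every homomorphism from $C_q$ to $\Z$ is zero. We need the following robust version of this fact.

\begin{lma}\label{Torsion}
Let $X\subset C_q$, and let $\xi:X\to\Z$ satisfy $|\xi|\le B^{k+1}$. If the graph of $\xi$ has $\gtrsim q^3$ additive quadruples, then one of the following holds.
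\begin{itemize}
\item[(a)] The map $\xi$ takes the same value at $\gtrsim q$ points.
\item[(b)] There are integers $1\le\ell\lesssim1$ and $v\ne0$ such that $\gtrsim q^3$ quadruples in $X^4$ satisfy
\[
x_1-x_2=\ell(x_3-x_4),\qquad\xi(x_1)-\xi(x_2)-\ell\xi(x_3)+\ell\xi(x_4)=v.
\]
\end{itemize}
\end{lma}
\begin{proof}
The Balog--Szemer\'edi--Gowers theorem gives a number $2\le R\lesssim1$ and a subset $\Gamma\subset C_q\times\Z$ of the graph with
\[
\#\Gamma\ge q/R,\qquad\#(\Gamma+\Gamma)\le R\,\#\Gamma.
\]
Put $H=\Gamma-\Gamma$, and let $N(\ell)$ be the least number of translates of $H$ which cover $\ell\cdot H$. We record three facts.
\begin{itemize}
\item[(i)] We have $N(\ell\ell')\le N(\ell)N(\ell')$. This follows by dilating a cover of $\ell\cdot H$ by $\ell'$.
\item[(ii)] The set $H+H$ is covered by at most $R^5$ translates of $H$, so $N(2)\le R^5$. This is Ruzsa covering, since $\#(H+H+\Gamma)\le R^5\#\Gamma$.
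\item[(iii)] At most $R^3$ points of $H$ have any given first coordinate. Indeed, let $Z$ be the set of these points. Since $\Gamma$ is a graph, $\#Z\,\#\Gamma=\#(Z+\Gamma)\le R^3\#\Gamma$.
\end{itemize}
Let $J=\lceil\sqrt{\log R\log B}\rceil$, so that $2^J\lesssim1$.

\emph{Case 1: $N(2^J)\le R^5$.} Let $d$ be the least integer with $2^{Jd}>4B^{k+1}$. Then $d\log R\ll\sqrt{\log R\log B}$, and (i) gives $N(2^{Jd})\le R^{5d}\lesssim1$. The second coordinates of a translate of $H$ lie in an interval of length $4B^{k+1}$, which contains at most one multiple of $2^{Jd}$. So the second coordinate takes $\lesssim1$ values on $2^{Jd}\cdot H$, hence on $H$, and hence on $\Gamma$. This proves (a).

\emph{Case 2: $N(2^J)>R^5$.} Let $\ell\le2^J$ be the least power of two with $N(\ell)>R^5$. Since $N(1)=1$, facts (i) and (ii) give $N(\ell)\le R^{10}$. Consider the quadruples in $\Gamma^4$ such that
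\begin{equation}\label{eq:vertical}
g_1-g_2-\ell(g_3-g_4)=(0,v)\quad\text{for some }v\in\Z.
\end{equation}
This condition says that $g_1-\ell g_3$ and $g_2-\ell g_4$ have the same first coordinate. By Cauchy--Schwarz, there are at least $(\#\Gamma)^4/q\ge(\#\Gamma)^3/R$ such quadruples.

Suppose that $v=0$ for at least half of them. Then we can fix $g_2,g_4$ so that
\[
\Gamma'=\{g_3\in\Gamma:g_2+\ell(g_3-g_4)\in\Gamma\}
\]
has at least $\#\Gamma/(2R)$ elements. We have $\ell\cdot(\Gamma'-\Gamma')\subset H$. By Ruzsa covering, $H$ is covered by at most $\#(H+\Gamma')/\#\Gamma'\le2R^4$ translates of $\Gamma'-\Gamma'$. Hence $N(\ell)\le2R^4\le R^5$, contrary to the choice of $\ell$.

Thus $v\ne0$ for at least $(\#\Gamma)^3/(2R)$ quadruples. The points \eqref{eq:vertical} lie in $H+\ell\cdot H$, which by (ii) is covered by at most $R^{15}$ translates of $H$. By (iii), there are at most $R^{18}$ possible values of $v$. The most frequent non-zero value gives (b).
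\end{proof}

\subsection{Proof of Proposition \ref{Key}}
We use induction on $r$. If $r=0$, the set in question does not depend on $q$, and consists of $\lesssim1$ integers of modulus $\lesssim B^k$. So Lemma \ref{Basic}(3) applies.

Let $r\ge1$, and suppose that the probability is $\gtrsim1$ along a subsequence. Lowering the thresholds to a common value, we may write
\[
L_i(u)=\sum_lb_{il}\cdot\Spec_\eta(\Delta_ug_{il}).
\]

\subsubsection*{Step 1: Additivity in one variable}
Write $y=(x,z)$ with $x\in C_q$ and $z\in C_q^{r-1}$. With probability $\gtrsim1$, the pair $(q,z)$ is such that the event in the proposition occurs for all $x$ in a set $X$ of $\gtrsim q$ elements. Call these pairs \emph{good}, and fix one. For $x\in X$ choose
\[
\phi_{il}(x)\in\Spec_\eta(\Delta_{B^ix}\Delta_{B^iz}g_{il})
\]
so that $\xi(x)$ is a non-zero multiple of $q$, where
\[
\xi_i(x)=\sum_lb_{il}\phi_{il}(x),\qquad\xi(x)=\sum_iB^i\xi_i(x).
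\]
Apply Lemma \ref{Quad} on the torus with coordinates $u_{il}$, taking
\[
G(u)=\prod_{i,l}\Delta_{B^iz}g_{il}(u_{il}),\qquad(\iota x)_{il}=B^ix,\qquad\phi=(\phi_{il}).
\]
The graph of $\phi$ has $\gtrsim q^3$ additive quadruples. So does the graph of $\xi$, because $\xi$ is a linear function of $\phi$.

\subsubsection*{Step 2: A multiple of $q$ which is independent of $x$}
Apply Lemma \ref{Torsion} to each good pair. By pigeonholing, we can keep a set of good pairs of probability $\gtrsim1$ for which the same alternative holds, with the same $\ell$ in case (b). Passing to a subsequence, we may assume that the alternative does not depend on $n$.

To treat both alternatives together, we define an integer $m$, linear forms $\lambda_a$ in $m$ variables, and coefficients $\beta_a$. In case (a), let $m=1$, $\lambda_1(w)=w$ and $\beta_1=1$. In case (b), let $m=3$ and
\[
(\lambda_a(w))_{a\le4}=(w_1+\ell(w_2-w_3),w_1,w_2,w_3),\qquad(\beta_a)_{a\le4}=(1,-1,-\ell,\ell).
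\]
These data do not depend on $(q,z)$. For each remaining good pair there is an integer $v\ne0$ such that, for $\gtrsim q^m$ points $w\in C_q^m$, all the $\lambda_a(w)$ lie in $X$ and
\[
v=\sum_a\beta_a\xi(\lambda_a(w))=\sum_iB^i\sum_a\beta_a\xi_i(\lambda_a(w)).
\]
In particular $q\mid v$. The inner sums on the right have modulus $\lesssim B$. By Lemma \ref{Basic}(4), there are integers $v_i$ with $v=\sum_iB^iv_i$, and a set $W\subset C_q^m$ of density $\gtrsim1$, such that
\begin{equation}\label{eq:vi}
v_i=\sum_{a,l}\beta_ab_{il}\,\phi_{il}(\lambda_a(w))\qquad(w\in W,\ 0\le i<k).
\end{equation}

\subsubsection*{Step 3: Lists of lower order}
For $\omega\in\T^m$, define a list of order $r-1$ by
\[
L_{i,\omega}(u)=\sum_{a,l}(\beta_ab_{il})\cdot\Spec_{\eta/2}\big(\Delta_u\Delta_{\lambda_a(\omega)}g_{il}\big).
\]
This definition involves neither $q$ nor $z$. The map $\omega\mapsto\Delta_u\Delta_{\lambda_a(\omega)}g_{il}$ is Lipschitz in the supremum norm, with constant $\lesssim B$. Since we have halved the threshold, \eqref{eq:vi} shows that there is $\rho\gtrsim1/B$ such that
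\begin{equation}\label{eq:member}
v_i\in L_{i,\omega}(B^iz)
\end{equation}
for all $\omega$ within distance $\rho$ of $B^i\cdot W$.

The set $B^i\cdot W$ has density $\gtrsim1$ in the grid $(B^i\cdot C_q)^m$. By Lemma \ref{Basic}(1), the mesh of this grid is less than $B^{-3/2}$, and so less than $\rho$. Thus, for each $i$, \eqref{eq:member} holds for a set of $\omega$ of measure $\gtrsim1$.

Now choose $\omega_0,\dots,\omega_{k-1}\in\T^m$ uniformly and independently. For each remaining good pair $(q,z)$, with probability $\gtrsim1$ the set
\[
\sum_iB^i\cdot L_{i,\omega_i}(B^iz)
\]
contains $v$, a non-zero multiple of $q$. By Fubini's theorem, we can fix the $\omega_i$ so that this happens for a set of pairs $(q,z)$ of probability $\gtrsim1$. This contradicts the case $r-1$.\qed

\section{Degree lowering and the proof of Theorem \ref{Digits}}\label{Lowering}
\subsection{Marginals}
Let $\Theta$ be either $\Lambda$ or $\Lambda-\Lambda_0$, let $\mathbf f$ be an admissible tuple, and let $0\le j<k$. Write $\Theta_j(g)$ for the value of $\Theta$ when $f_j$ is replaced by $g$. Put $M=1+\deg f_j$ and $\Psi=2\Phi_{2M}-\Phi_M$. The \emph{$j$-th marginal} of $\Theta$ at $\mathbf f$ is the function
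\[
h(u)=\tfrac16\,\Theta_j(\Psi(\cdot-u)).
\]

\begin{lma}\label{Marginal}
The marginal $h$ is admissible and has the following properties.
\begin{itemize}
\item[(1)] If $g$ is admissible and $|\int gh|\gtrsim1$, then $|\Theta_j(\tilde g)|\gtrsim1$ for some translate $\tilde g$ of $g$.
\item[(2)] If $|\Theta(\mathbf f)|\gtrsim1$, then $|\Theta_j(\tilde g)|\gtrsim1$ for some translate $\tilde g$ of $\bar h$.
\end{itemize}
\end{lma}
\begin{proof}
The degree of $h$ is less than $2M$. Since $|\Psi|\le2\Phi_{2M}+\Phi_M$, Lemma \ref{Basic}(1) gives $|h|\le1$. By linearity,
\[
6\int gh=\Theta_j(g*\Psi)=\int\Psi(u)\,\Theta_j(g(\cdot-u))\,du.
\]
As $\|\Psi\|_1\le3$, this proves (1). We have $f_j*\Psi=f_j$, so $|\Theta(\mathbf f)|\le6\|h\|_2$. Now (2) follows from (1) with $g=\bar h$.
\end{proof}

\subsection{Dual functions on a finite subgroup}
\begin{lma}\label{Dual}
Let $d\ge2$, let $G:\T^k\to\mathbb C$ be continuous with $|G|\le1$, and let $Z\subset\T^k$ be a finite subgroup with annihilator $Z^\perp\subset\Z^k$. For every $u_0\in\T^k$,
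\[
\big|\E_{u\in Z+u_0}\cD_dG(u)\big|^{2^{d-1}}\le\E_{y\in Z^{d-2}}\sum_{\xi\in Z^\perp}|\widehat{\Delta_yG}(\xi)|^2.
\]
\end{lma}
\begin{proof}
Write $v'=(v_1,\dots,v_{d-1})$. Integrating over $v_d$ first, we find that
\[
\cD_dG(u)=\int\Big(\int\overline{\Delta_{v'}G}\Big)\prod_{\omega\in\{0,1\}^{d-1}\setminus\{0\}}\mathcal C^{|\omega|}G(u+\omega\cdot v')\,dv'.
\]
The factor in brackets is bounded by one and does not depend on $u$. Cauchy--Schwarz in $v'$ therefore gives
\[
\big|\E_{u\in Z+u_0}\cD_dG(u)\big|^2\le\E_{y\in Z}\E_{u\in Z+u_0}\cD_{d-1}(\Delta_yG)(u).
\]
If $d=2$, the right side is $\E_{y\in Z}\int\overline{\Delta_yG}=\sum_{\xi\in Z^\perp}|\hat G(\xi)|^2$. The general case follows by induction and H\"older's inequality.
\end{proof}

\subsection{From $U^k$ to $U^2$}
\begin{prop}\label{Lower}
Let $2\le d\le k$. If $\mathbf f$ is admissible and $|\Lambda(\mathbf f)|\gtrsim1$, then every marginal $h$ of $\Lambda$ at $\mathbf f$ satisfies $\|h\|_{U^d}\gtrsim1$.
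\end{prop}
\begin{proof}
For $d=k$, combine Lemma \ref{Marginal}(2) with Lemma \ref{vN}. We now assume the statement for some $d\ge3$ and prove it for $d-1$.

Let $h$ be the $j$-th marginal. By assumption $\int h\,\cD_dh\gtrsim1$. By Lemma \ref{Marginal}(1), we can replace $f_j$ by $\cD_dg_j$, where $g_j$ is a translate of $h$, and still have $|\Lambda|\gtrsim1$. Repeat this for each of the other indices in turn, using the marginal at the current tuple. We obtain admissible functions $g_i$ with
\[
|\Lambda(\cD_dg_0,\dots,\cD_dg_{k-1})|\gtrsim1.
\]
Let $G(u)=\prod_ig_i(u_i)$, so that $\cD_dG(u)=\prod_i\cD_dg_i(u_i)$. Apply Lemma \ref{Dual} with $Z=\{(B^ix)_{i<k}:x\in C_q\}$, and then H\"older's inequality in $q$. With $r=d-2\ge1$, this gives
\[
\Sigma=\E_{q\in\cQ}\E_{y\in C_q^r}\sum_{\substack{\xi\in\Z^k\\q\mid\sum_i\xi_iB^i}}\ \prod_{i<k}|\widehat{\Delta_{B^iy}g_i}(\xi_i)|^2\gtrsim1.
\]
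Only vectors with all $|\xi_i|\lesssim B$ contribute, and the inner sum is at most one by Parseval's identity. Define $\eta\gtrsim1$ by $k\eta^2=\Sigma/3$. We discard two kinds of terms.

First, consider the terms with $\xi_i\notin\Spec_\eta(\Delta_{B^iy}g_i)$ for a given $i$. By Lemma \ref{Basic}(1), the other coordinates and the divisibility condition leave at most one contributing value of $\xi_i$. By Parseval's identity in the other coordinates, these terms contribute at most $\eta^2$. Summing over $i$, we lose at most $\Sigma/3$.

Second, consider the remaining terms with $\sum_i\xi_iB^i\ne0$. Their contribution is at most the probability in Proposition \ref{Key} for the lists $L_i(u)=\Spec_\eta(\Delta_ug_i)$, so it is negligible.

It follows that the vectors with $\sum_i\xi_iB^i=0$ contribute $\gtrsim1$. There are $\lesssim1$ of them by Lemma \ref{Basic}(4). Hence there is an integer $\xi_j$ with
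\[
1\lesssim\E_{q\in\cQ}\E_{y\in C_q^r}|\widehat{\Delta_{B^jy}g_j}(\xi_j)|^2=\int_{\T^r}|\widehat{\Delta_ug_j}(\xi_j)|^2\,du.
\]
The equality holds by Lemma \ref{Basic}(1), because the integrand is a trigonometric polynomial of degree $\lesssim B$ in each variable.

On expanding the square, the last integral becomes a Gowers inner product over $\{0,1\}^{r+1}$. Two of its entries are $g_j(x)e(-\xi_jx)$, and the other $2^{r+1}-2>0$ entries are $g_j$. By Gowers--Cauchy--Schwarz, it is at most $\|g_j\|_{U^{r+1}}=\|h\|_{U^{d-1}}$.
\end{proof}

\subsection{Proof of Theorem \ref{Digits}}
Let $\Theta=\Lambda-\Lambda_0$. We claim that, for every admissible $\mathbf f$ and every $j$,
\begin{equation}\label{eq:U2}
|\Theta(\mathbf f)|\gtrsim1\quad\Longrightarrow\quad\max_\xi|\hat f_j(\xi)|\gtrsim1.
\end{equation}
Fourier expansion and Lemma \ref{Basic}(4) give $|\Lambda_0(\mathbf f)|\lesssim\max|\hat f_j|$. So, passing to a subsequence, we may assume that $|\Lambda(\mathbf f)|\gtrsim1$.

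By Proposition \ref{Lower} with $d=2$, every marginal of $\Lambda$ then has a Fourier coefficient of modulus $\gtrsim1$. Using Lemma \ref{Marginal}(1), we replace the functions $f_i$, $i\ne j$, one at a time by admissible characters. We find $q\in\cQ$ and $\xi\in\Z$ with
\[
|\E_{x\in C_q+t_q}f_j(B^jx)e(\xi x)|\gtrsim1.
\]
By Lemma \ref{Basic}(1), at most one frequency of $f_j$ contributes to this average. This proves \eqref{eq:U2}.

Now let $\mathbf f$ be the tuple from Lemma \ref{Smooth}, and let $h$ be the $j$-th marginal of $\Theta$ at $\mathbf f$. By Lemma \ref{Marginal}(2) and \eqref{eq:U2}, the function $h$ has a Fourier coefficient of modulus $\gtrsim1$. By Lemma \ref{Marginal}(1), we can replace $f_j$ by a character $e(\xi_j\,\cdot)$ with $|\xi_j|\lesssim B$ and still have $|\Theta|\gtrsim1$.

Do this for every $j$ in turn, and put $\xi=\sum_j\xi_jB^j$. If $\xi=0$, the final value of $\Theta$ is zero. If $\xi\ne0$, its modulus is at most the proportion of $q\in\cQ$ dividing $\xi$, which is negligible by Lemma \ref{Basic}(3). In both cases we have a contradiction.\qed

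\section{Lattice counting for missing digits measures}\label{LC}
The conventions of Section \ref{Setup} are no longer in force.

\begin{proof}[Proof of Theorem \ref{Counting}]
We may assume that $V$ is an integer. Put
\[
k=6V(V+2),\qquad c=\frac{c_k}{4k},
\]
where $c_k$ is given by Theorem \ref{Digits}. Let $\mu$ have base $p$, digit set $D$ and dimension greater than $1-c$. Let $m$ be a large integer and $B=p^m$, and consider the denominators
\begin{equation}\label{eq:range}
B^{5V}\le q<(pB)^{5V}.
\end{equation}
They satisfy $q\le B^{6V}$, so $B^{-k}\le q^{-V-2}$.

For $0\le j\le m$, let $F_j$ be the $1$-periodic indicator function of the numbers whose first $j$ digits in base $p$ are zero and whose next $km-j$ digits lie in $D$. Grouping the digits into blocks of length $m$, we see that Theorem \ref{Digits} applies to $F_j$. We put into $\cE$ every $q$ in \eqref{eq:range} for which \eqref{eq:digits} fails for some $F_j$. There are at most $(m+1)B^4\le B^5$ of them. We do this for all large $m$, and add to $\cE$ the finitely many $q$ not covered. Then $\#(\cE\cap[1,Q])\ll Q^{1/V}$.

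Let $q\notin\cE$ satisfy \eqref{eq:range}, and let $\mu'$ be a branch of ratio $p^{-j}\ge q^{-c}$. Then $p^j\le B^{kc}$, so $j\le m$ and
\[
\int_0^1F_j\ge p^{-j}(\#D/p)^{km}\ge B^{-2kc}.
\]
Let $\lambda$ be the probability measure on $[0,1)$ with density $F_j/\int F_j$. Its image under $x\mapsto qx\bmod1$ has density
\[
u\mapsto\frac1{q\int F_j}\sum_{a=0}^{q-1}F_j\Big(\frac{u+a}q\Big)=1+O(B^{-2kc})=1+O(q^{-c}).
\]

Translating $\mu'$ only changes $\gamma$, so we may assume that $\mu'$ is the law of $\sum_{i>j}a_ip^{-i}$. The measure $\lambda$ is the law of $\sum_{j<i\le km}a_ip^{-i}+B^{-k}U$, with $U$ independent and uniform on $[0,1)$. These two random variables differ by at most $B^{-k}\le\delta/q^2$. Hence
\[
\lambda(A(\delta-\delta/q,q,\gamma))\le\mu'(A(\delta,q,\gamma))\le\lambda(A(\delta+\delta/q,q,\gamma)).
\]
Both outer terms are $2\delta(1+O(q^{-c}))$.
\end{proof}

\section{Applications to metric Diophantine approximation}\label{Metric}
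Throughout this section, $s=\Haus K$ and $\sigma=1-s$.

\subsection{A convergence result without monotonicity}
\begin{proof}[Proof of Theorem \ref{Conv}]
We may assume that $\tau\le1$ and, after enlarging $\psi$, that $\psi(q)\ge q^{-2}$. Apply Theorem \ref{Counting} with $V=4/\tau$, and let $\epsilon=\min\{c,1/2\}$. For $q\notin\cE$ we have $\mu(A(\psi(q),q,\gamma))\ll\psi(q)$. For every $q$, \eqref{eq:AD} and \eqref{eq:sep} give
\[
\mu(A(\psi(q),q,\gamma))\ll q^s(\psi(q)/q)^s\le q^{-\tau/2}.
\]
This is summable over $\cE$, because $\#(\cE\cap[1,Q])\ll Q^{\tau/4}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{The upper bound in Theorem \ref{Main}}
Let $c$ be given by Theorem \ref{Counting} with $V+3$ in place of $V$, and put
\[
\epsilon=\frac{c}{4(V+1)}.
\]
Suppose that $\sigma<\epsilon$, and let $\cE$ be the exceptional set. Thus $\#(\cE\cap[1,Q])\ll Q^{1/4}$. We add finitely many integers to $\cE$, so that all $q\notin\cE$ are sufficiently large. Fix $\nu\in(1,V]$ and $\gamma\in\R$, and write
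\[
\alpha=\nu+1,\qquad s_\nu=\frac2\alpha-\sigma.
\]
Note that $\epsilon<1/8$ and $\alpha\sigma<1/4$. In particular, $s_\nu$ is the larger of the two terms in the conjecture.

\begin{lma}\label{Points}
Let $q\notin\cE$, $q^{-V-3}\le\delta\le1/5$ and $\gamma'\in\R$. If $K'$ is the support of a branch $\mu'$ of ratio $\rho\ge q^{-c}$, then
\[
\#\Big\{a\in\Z:\dist\Big(\frac{a+\gamma'}q,K'\Big)\le\frac\delta q\Big\}\asymp\rho^sq^s\delta^\sigma.
\]
\end{lma}
\begin{proof}
The intervals of radius $\delta/q$ about these points cover $K'\cap A(\delta,q,\gamma')$. The intervals of radius $2\delta/q$ about them are disjoint and lie in $A(2\delta,q,\gamma')$. By \eqref{eq:AD}, each of the latter has $\mu'$-measure $\asymp(\delta/(q\rho))^s$. Now apply Theorem \ref{Counting}.
\end{proof}

Every point of $K\cap W_\nu(\gamma)$ lies in infinitely many of the intervals of radius $q^{-\alpha}$ centred at the points $(a+\gamma)/q$. For a given $q$, the number of these intervals which meet $K$ is $O(q^{1-\alpha\sigma})$ if $q\notin\cE$, and is always $O(q)$. If $t>s_\nu$, then $\alpha t>2-\alpha\sigma>7/4$, so
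\[
\sum_{q\notin\cE}q^{1-\alpha\sigma-\alpha t}+\sum_{q\in\cE}q^{1-\alpha t}<\infty.
\]
Thus $\Haus K\cap W_\nu(\gamma)\le s_\nu$.

\subsection{Separation of shifted rationals}
When $\gamma\ne0$, distinct points $(a+\gamma)/q$ with $q\asymp Q$ need not be $\gg Q^{-2}$ apart. We show that few of those near $K$ have a much closer neighbour.

Let $Q$ be a large integer and $0<\theta\le1/10$. Consider the pairs $(a,q)$ with $q\in(Q,2Q]$ prime and $\dist((a+\gamma)/q,K)\le Q^{-2}$. Call such a pair \emph{crowded} if another such pair $(a',q')$ satisfies
\[
\Big|\frac{a+\gamma}q-\frac{a'+\gamma}{q'}\Big|\le\frac\theta{Q^2}.
\]

\begin{lma}\label{Crowded}
The number of crowded pairs is $O(\theta^{1/2}Q^{2s}+Q^{5/4})$.
\end{lma}
\begin{proof}
Let $(a,q)$ and $(a',q')$ be as above. Then $q\ne q'$ and
\[
|(q'-q)(a+\gamma)-(a'-a)q|\le4\theta.
\]
Write $(a'-a)/(q'-q)=j/h$ in lowest terms, with $1\le h\le Q$. Then $|h(a+\gamma)-jq|\le4\theta$. So $h$ belongs to
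\[
\mathcal H=\{1\le h\le Q:\|h\gamma\|\le4\theta\},
\]
and, if $m_h$ denotes the integer nearest to $h\gamma$,
\begin{equation}\label{eq:jh}
jq-ha=m_h,\qquad\dist(j/h,K)\le2/h^2.
\end{equation}
The lattice points $(h,m_h)$, $h\in\mathcal H$, lie in the parallelogram $\{(x,y):|x|\le Q,\ |\gamma x-y|\le4\theta\}$, which has area $16\theta Q$.

Suppose first that they are all multiples of one primitive vector $(h_0,m_0)$, with $1\le h_0\le Q$. Since $q>Q$ is prime, \eqref{eq:jh} gives $q\mid h_0a+m_0$. This determines $a$ modulo $q$, so there are $O(Q)$ crowded pairs.

Otherwise the lattice points of the parallelogram are not collinear, and Pick's theorem applied to their convex hull gives $\#\mathcal H\ll\theta Q$. Given $j$ and $h$, the equation in \eqref{eq:jh} determines $q$ modulo $h$, and $q$ then determines $a$. This leaves $O(Q/h)$ pairs. Given $h$, the number of possible $j$ is always $O(h)$. If $h\notin\cE$, it is $O(h^{1-2\sigma})$, by Lemma \ref{Points} with $\delta=2/h$ and $\gamma'=0$. The number of crowded pairs is therefore
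\[
\ll Q\sum_{h\in\mathcal H}h^{-2\sigma}+Q\,\#(\cE\cap[1,Q])\ll Q(\theta Q)^{1-2\sigma}+Q^{5/4}.
\]
As $\sigma<1/4$, the lemma follows.
\end{proof}

\subsection{The lower bound in Theorem \ref{Main}}
In this subsection, the implied constants do not depend on $Q$ or on the branch under consideration.

\subsubsection*{Step 1: A separated family of approximations}
For large $Q$ put
\[
\theta=Q^{-3(\nu-1)\epsilon},\qquad M=\frac{Q^{2-\alpha\sigma}}{\log Q}=\frac{Q^{2s-(\nu-1)\sigma}}{\log Q}=\frac{Q^{\alpha s_\nu}}{\log Q}.
\]
Since $3\epsilon<1$, we have $Q^{-\alpha}=o(\theta Q^{-2})$. For the support $K'$ of a branch, let $S_Q(K')$ be the set of points $x=(a+\gamma)/q$ such that $q\in(Q,2Q]\setminus\cE$ is prime, $\dist(x,K')\le q^{-\alpha}/2$, and $(a,q)$ is not crowded. The set $S_Q=S_Q(K)$ is $\theta Q^{-2}$-separated.

By Lemma \ref{Crowded}, there are $o(M)$ crowded pairs. Hence, if $K'$ has ratio $\rho$, Lemma \ref{Points} and the prime number theorem give
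\begin{equation}\label{eq:many}
\#S_Q(K')\gg\rho^sM\quad\text{once $Q$ is large in terms of $\rho$.}
\end{equation}

\subsubsection*{Step 2: Counting in intervals}
We claim that every interval $I$ of length $r$ satisfies
\begin{equation}\label{eq:intervals}
\#(S_Q\cap I)\ll\begin{cases}r^sM&\text{if }r\ge Q^{-c},\\ r^{s_\nu}M\log Q&\text{if }Q^{-\alpha}\le r<Q^{-c}.\end{cases}
\end{equation}
For the first bound we may assume that $r\le1$. The $Q^{-2}$-neighbourhood of $I$ meets the supports of $O(1)$ branches with ratio in $[r,pr)$. Apply Lemma \ref{Points} to each of them and sum over the primes $q$.

If $\theta Q^{-2}\le r<Q^{-c}$, then \eqref{eq:sep} gives
\[
\#(S_Q\cap I)\ll(rQ^2/\theta)^s\le r^sQ^{4(\nu-1)\epsilon}M\log Q.
\]
Here $s-s_\nu=(\nu-1)/\alpha$, so $r^{s-s_\nu}\le Q^{-c(\nu-1)/\alpha}\le Q^{-4(\nu-1)\epsilon}$. This gives the second bound. Finally, if $Q^{-\alpha}\le r<\theta Q^{-2}$, then $\#(S_Q\cap I)\le1\le r^{s_\nu}M\log Q$.

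\subsubsection*{Step 3: A Cantor set}
Fix $0<t<s_\nu$. We construct nested finite families $\mathcal F_0,\mathcal F_1,\dots$. The family $\mathcal F_i$ consists of disjoint supports of branches with a common ratio $\rho_i$, and its members carry masses $m(K')\le\rho_i^t$. We start with $\mathcal F_0=\{K\}$ and $\rho_0=m(K)=1$.

Given $\mathcal F_i$, take a large integer $Q=Q_i$, and let $\rho_{i+1}$ be the largest power of $1/p$ not exceeding $(2Q)^{-\alpha}/2$. For $K'\in\mathcal F_i$ and $x=(a+\gamma)/q\in S_Q(K')$, choose the support $K_x\subset K'$ of a branch of ratio $\rho_{i+1}$ which contains a point within $q^{-\alpha}/2$ of $x$. Then
\begin{equation}\label{eq:inside}
K_x\subset[x-q^{-\alpha},x+q^{-\alpha}].
\end{equation}
The sets $K_x$ are disjoint when $Q$ is large, and they form $\mathcal F_{i+1}$. We divide the mass of $K'$ equally among them. By \eqref{eq:many},
\begin{equation}\label{eq:mass}
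m(K_x)\ll\rho_i^{t-s}/M.
\end{equation}
Since $t<s_\nu$, we can take $Q$ so large that $m(K_x)\le\rho_{i+1}^t$ and
\begin{equation}\label{eq:choice}
\rho_i^{t-s}Q^{-c(s_\nu-t)}\log Q\le1.
\end{equation}
The masses define a probability measure $m$ on $\bigcap_i\bigcup\mathcal F_i$. Since $Q_i\to\infty$, \eqref{eq:inside} shows that this set lies in $K\cap W_\nu(\gamma)$.

\subsubsection*{Step 4: The Frostman estimate}
Let $I$ be an interval of length $r\in(\rho_{i+1},\rho_i]$, and let $Q=Q_i$. Let $I'$ be the closed $Q^{-\alpha}$-neighbourhood of $I$, so that $Q^{-\alpha}\le|I'|\ll r$. The interval $I$ meets $O(1)$ members of $\mathcal F_i$. By \eqref{eq:inside} and \eqref{eq:mass},
\[
m(I)\ll\rho_i^{t-s}M^{-1}\#(S_Q\cap I').
\]
If $|I'|\ge Q^{-c}$, then \eqref{eq:intervals} gives $m(I)\ll\rho_i^{t-s}r^s\le r^t$. Otherwise \eqref{eq:intervals} and \eqref{eq:choice} give $m(I)\ll\rho_i^{t-s}r^{s_\nu}\log Q\le r^t$.

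By the mass distribution principle, $\Haus K\cap W_\nu(\gamma)\ge t$. Letting $t\to s_\nu$ completes the proof of Theorem \ref{Main}.\qed

\section{An upper bound for large exponents}\label{LargeSec}
We majorize a neighbourhood of $K$ by a trigonometric polynomial whose Fourier coefficients have small sum. The use of an elementary symmetric polynomial for this purpose is borrowed from tail bounds under limited independence \cite{SSS}.

\begin{proof}[Proof of Theorem \ref{Large}]
Put $\alpha=\nu+1$. The natural cover gives $\Haus W_\nu(\gamma)\le2/\alpha$. So, after enlarging $C$, we may assume that $\alpha$ is large in terms of $K$.

The image of $K$ in $\T$ is invariant under multiplication by $p$, and is disjoint from some closed arc $J$ of positive length. Fix a real trigonometric polynomial $P$ with $\int P=0$ and $P\ge1$ outside $J$. Fix an integer $h$ with $p^h>2\deg P$, and put $C_0=(\sum_\xi|\hat P(\xi)|)^2$. For large $Q$ let
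\[
N=\Big\lfloor\frac{\alpha\log Q}{2h\log p}\Big\rfloor,\qquad m=\Big\lceil\frac{2\log Q}{\log\alpha}\Big\rceil.
\]
As $\alpha$ is large, we have $C_0m/N\le\alpha^{-1/2}$. Define
\[
G(x)=\binom Nm^{-1}\sum_{\substack{I\subset\{0,\dots,N-1\}\\\#I=m}}\ \prod_{i\in I}P(p^{hi}x).
\]
If $\dist(x,K)\le Q^{-\alpha}$ and $i<N$, then $p^{hi}x$ is within $Q^{-\alpha/2}$ of $K$ modulo one, and so lies outside $J$. Thus $G(x)\ge1$ for such $x$.

The integers $\sum_i\xi_ip^{hi}$ with $|\xi_i|\le\deg P$ are distinct, and $\hat P(0)=0$. So the products in the definition of $G$ are orthogonal, and
\[
\int G^2=\binom Nm^{-1}\|P\|_2^{2m}\le(C_0m/N)^m\le Q^{-1}.
\]
Moreover, $G^2$ has degree at most $Q^\alpha$, and $\sum_\xi|\widehat{G^2}(\xi)|\le C_0^m$. By the divisor bound,
\begin{align*}
\sum_{Q<q\le2Q}\sum_{a=0}^{q-1}G\Big(\frac{a+\gamma}q\Big)^2&\le\sum_{Q<q\le2Q}q\sum_{\xi\in q\Z}|\widehat{G^2}(\xi)|\\
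&\ll Q+Q^{1+o(1)}C_0^m\le Q^{1+2\log C_0/\log\alpha+o(1)}.
\end{align*}
Up to a constant factor, this bounds the number of pairs $(a,q)$ with $Q<q\le2Q$ and $\dist((a+\gamma)/q,K)\le Q^{-\alpha}$. We let $Q$ run through the powers of two and apply the Hausdorff--Cantelli lemma.
\end{proof}

\end{document}
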